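\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oX}{\overline{X}}
\newcommand{\hX}{\widehat{X}}

\title{The Exact Rate of the Multitype Inverse Gaussian Limit\\ for Hawkes Processes}
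\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to multiplicative constants, the Wasserstein distance in the product $M_1$ metric between a nearly critical multivariate linear Hawkes process and the multitype inverse Gaussian subordinator with the same parameters. Wang, Xu and Zhu (arXiv:2610.10525) proved weak convergence, without a rate, when the branching matrix tends to the identity and the reproduction delays have bounded mean. Our estimate is two-sided and non-asymptotic. It makes no assumption on the delays, and it covers every branching matrix whose types are all critical on a common scale $r$. Under the hypotheses of Wang, Xu and Zhu, the worst-case distance on the time scale $T$ is of order $r+(Tr)^{-2/3}$. For a given kernel, the order is an explicit integral of the tail, in which an iterated logarithm records feedback between types. We deduce exact rates for power-law delays and a necessary and sufficient condition for convergence. The upper bound combines a type-by-type replacement argument with a nonlinear renewal inequality. The lower bound uses a Lipschitz functional that detects the activity following a large jump.
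\end{abstract}

\section{Introduction}

Let $N=(N_1,\dots,N_d)^\top$ be a linear Hawkes process with empty history, that is, a vector of counting processes with intensity
\begin{equation}\label{eq:hawkes}
 \lambda_t=\mu+\int_{(0,t)}\phi(t-s)\dd N_s,\qquad t\ge0 .
\end{equation}
Here $\mu\in(0,\infty)^d$ is the \textit{baseline} and $\phi\in L^1(\R_+;\R_+^{d\times d})$ is the \textit{kernel} \cite{Hawkes}. The events form a branching population \cite{HO}. Immigrants of type $j$ arrive at rate $\mu_j$, and an individual of type $j$ bears children of type $i$ at rate $\phi_{ij}(s)$ at time $s$ after its birth. The process is \textit{nearly critical} when the branching matrix $A=\int_0^\infty\phi(s)\dd s$ has spectral radius close to one.

Nearly critical Hawkes processes converge to Cox--Ingersoll--Ross models for light-tailed kernels \cite{JR15} and to rough models for heavy-tailed ones \cite{JR16}. General limit theories with measure kernels are developed in \cite{Xu,PZ,SX}. When the limiting kernel degenerates to a Dirac mass, the scalar limit is an \textit{inverse Gaussian} (IG) subordinator \cite{AAR,AAS,Zit}. In the diffusive regime, an upper bound on the speed of convergence is given in \cite{CMR}.

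The closest earlier result is the main theorem of Wang, Xu and Zhu \cite[Theorem~2.2]{WXZ}. Consider a subcritical array indexed by $T\to\infty$ such that
\begin{equation}\label{eq:WXZ}
\begin{gathered}
 r_T\to0,\qquad B_T:=\frac{I-A_T}{r_T}\to B,\qquad \eta_T:=Tr_T\mu_T\to\eta\in(0,\infty)^d,\\
 Tr_T\to\infty,\qquad \sup_T\int_0^\infty s\,|\phi_T(s)|\dd s<\infty,
\end{gathered}
\end{equation}
where $B$ is a nonsingular $M$-matrix. They show that $r_T^2N^T_{T\cdot}$ and its compensator converge jointly, in the product $M_1$ topology, to a \textit{multitype IG subordinator}. This is a first-passage process of a Brownian additive field in the sense of \cite{CM}. Their theorem has no rate. They obtain a necessary condition only for a fixed scalar delay density with finite mean, and they leave open the coupled limit for critical matrices other than the identity.

In this paper we find the exact order of the error in that theorem, and we do so without the moment condition and without assuming $A_T\to I$. For every kernel, the Wasserstein distance is comparable to $\min\{1,r+\kappa\}$, where $\kappa$ is the explicit integral \eqref{eq:kappa}.

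The following scalar heuristic explains the form of $\kappa$; the proofs do not use it. Let $h(t)=r^{-1}\int_{Tt}^\infty\phi(s)\dd s$. A large family lasts for a macroscopic time of order $\eps=\int_0^1h(t)\dd t$. It also contains about $h(t)/r$ births delayed by more than $t$. Each of them founds a subfamily of mass at least $t$ with probability about $r/\sqrt t$, and this produces an $M_1$ error $t$. Such errors contribute $\int_0^1\min\{1,h(t)/\sqrt t\}\dd t$, which can be as large as $\eps^{2/3}$. Finally, a subfamily of mass $x$ has delayed subfamilies of mass about $(xh)^2$. This squaring can be repeated up to $\log\log(1/t)$ times before the mass falls below $t$, and the delays add up.

We prove the following results.
\begin{enumerate}[label=(\roman*)]
\item The distance between the rescaled count, with or without its compensator, and the IG subordinator with the same parameters is of exact order $\min\{1,r+\kappa\}$ (Theorem~\ref{thm:main}).
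\item Under \eqref{eq:WXZ}, the distance to the limit is $O(r_T+(Tr_T)^{-2/3}+|B_T-B|+|\eta_T-\eta|)$, and the first two terms are optimal (Corollary~\ref{cor:WXZ}).
\item For power-law delays the rate is explicit. In the square-root regime $r_T\asymp T^{-1/2}$, it is $T^{-1/2}$ exactly when the tail index is at least $3/2$ (Corollary~\ref{cor:power}).
\item As a by-product, we obtain a necessary and sufficient condition for convergence that holds beyond the identity matrix and allows delays of infinite mean (Corollary~\ref{cor:iff}).
\end{enumerate}

From \cite{WXZ} we take the device of collapsing each family at its immigration time, the equation for family transforms, and the first-moment comparison with the original process. We also use the path-product inequality for inverse $M$-matrices \cite{JS11}, the reduction of a multitype tree to one type \cite{Miermont}, Lindeberg's replacement method, and the identities of Otter--Dwass \cite{Dwass} and Kendall \cite{BB}. Lemma~\ref{lem:series} is modelled on Ros\'en's theorem on the absolute convergence of Spitzer's series \cite{Rosen}.

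The results are stated in Section~\ref{sec:model}, and Section~\ref{sec:cluster} contains the basic cluster estimates. Sections~\ref{sec:collapsed} and~\ref{sec:calendar} bound the two sources of error. Section~\ref{sec:lower} proves the matching lower bound and completes the proof of the main theorem. Section~\ref{sec:conclusion} describes what remains open.

\section{Model and main results}\label{sec:model}

Fix $d\ge1$ and a horizon $L>0$. We write $|\cdot|$ for the sum of the absolute values of the entries of a vector or matrix, and for the total mass of a measure. Inequalities between matrices and powers of vectors are entrywise.

Let $N$ be given by \eqref{eq:hawkes}, with $\rho(A)<1$. For a time scale $T>0$ and a number $r\in(0,1)$, set
\[
 B:=\frac{I-A}{r},\qquad G:=B^{-1}=r\sum_{n\ge0}A^n,\qquad \eta:=Tr\mu,
\]
and define the rescaled count and compensator by
\[
 X_t:=r^2N_{Tt},\qquad \hX_t:=r^2\int_0^{Tt}\lambda_s\dd s .
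\]
Our only assumption is that, for some $R\ge1$ and all $i,j$,
\begin{equation}\label{eq:H}
 R^{-1}\le\eta_i\le R,\qquad G_{ii}\ge R^{-1},\qquad G_{ij}\le R .
\end{equation}
Unless stated otherwise, $c,C$ and the constants implicit in $\asymp$ are positive and depend only on $d,R,L$.

\begin{remark}
Condition \eqref{eq:H} holds for large $T$ under \eqref{eq:WXZ}, but it does not require $B$ to be bounded. For example, the bounds on $G$ hold for small $r$ if $A=(1-r)K$ with $K\ge0$ irreducible and $\rho(K)=1$, because $G$ then tends to the Perron projection of $K$. They also hold with $R=d$ if $A=(1-r)P$ with $P$ any doubly stochastic matrix, because each row of $G$ then sums to one and is largest on the diagonal. Thus the types may interact with any strength between zero and order one.
\end{remark}

For a nonsingular $M$-matrix $B$ and $u\in\R_+^d$, the equation
\begin{equation}\label{eq:root}
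 B^\top z+\tfrac12z^2=u
\end{equation}
has a unique solution $z(u)\in\R_+^d$. Moreover, $\langle\eta,z(u)\rangle$ is the Laplace exponent of a driftless subordinator $Z^{B,\eta}$ \cite[Lemmas~4.1 and~4.2]{WXZ}. This is the multitype IG subordinator. Its mean at time $t$ is $tG\eta$.

The delays enter our result through
\[
 H(t):=\frac1r\int_{Tt}^\infty\phi(s)\dd s,\qquad h(t):=|H(t)|,\qquad h^\circ(t):=\sum_{i,j}G_{ji}H_{ij}(t).
\]
In $h^\circ$, a delayed birth is weighted by the feedback from the child's type to the parent's type. With the convention $1/0=\infty$, define
\[
 \eps:=\int_0^1h(t)\dd t=\frac1{Tr}\int_0^\infty(s\wedge T)|\phi(s)|\dd s,\qquad
 \Gamma(t):=\log\left(e+\frac{\log(1/t)}{\log(e+1/h^\circ(t))}\right),
\]
and
\begin{equation}\label{eq:kappa}
 \kappa:=\eps+\int_0^1\min\left\{1,\frac{h(t)}{\sqrt t}\right\}\Gamma(t)\dd t .
\end{equation}
If $\eps\le1$, then
\begin{equation}\label{eq:twothirds}
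 \eps\le\kappa\le C\eps^{2/3}.
\end{equation}
Indeed, $h(t)\le\eps/t$ and $h^\circ\le Rh$, so $\Gamma\le C$ on $[\eps^{3/4},1]$. This interval contributes at most $C\int_0^1\min\{1,\eps t^{-3/2}\}\dd t\le C\eps^{2/3}$. The rest contributes at most $\int_0^{\eps^{3/4}}\log(e+\log(1/t))\dd t\le C\eps^{2/3}$.

Let $\dm$ be the maximum over coordinates of the usual $M_1$ metric on $[0,L]$ \cite[Section~3.3]{Whitt}. For two processes $Y,Y'$, let $\cW(Y,Y')$ be the infimum of $\E[\dm(Y,Y')]$ over all couplings.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and let $Z=Z^{B,\eta}$. Then
\[
 c\min\{1,r+\kappa\}\le\cW(X,Z)\le\cW\big((X,\hX),(Z,Z)\big)\le C\min\{1,r+\kappa\},
\]
where $c,C>0$ depend only on $d$, $R$ and $L$.
\end{theorem}

The proof occupies Sections~\ref{sec:cluster}--\ref{sec:lower}. We first apply the theorem to the arrays of \cite{WXZ}. In the corollaries, constants may depend on the array but not on $T$.

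\begin{corollary}\label{cor:WXZ}
Assume \eqref{eq:WXZ} and let $Z=Z^{B,\eta}$. For large $T$,
\[
 \cW\big((X^T,\hX^T),(Z,Z)\big)\le C\left(r_T+(Tr_T)^{-2/3}+|B_T-B|+|\eta_T-\eta|\right).
\]
Conversely, given $B$, $\eta$ and $r_T\to0$ with $Tr_T\to\infty$, there is an array satisfying \eqref{eq:WXZ} with $B_T=B$ and $\eta_T=\eta$ for which $\cW(X^T,Z)\ge c\,(r_T+(Tr_T)^{-2/3})$.
\end{corollary}

\begin{proof}
Since $\eps_T\le C/(Tr_T)$, the upper bound follows from Theorem~\ref{thm:main}, \eqref{eq:twothirds} and Lemma~\ref{lem:parameters} below. For the converse, put $\delta=(Tr_T)^{-2/3}$ and $\phi_T=(I-r_TB)\pi_T$. Here the density $\pi_T$ mixes the uniform law on $[T\delta,2T\delta]$, with weight $r_T\sqrt\delta$, and the uniform law on $[0,1]$. Its mean is at most $1+2Tr_T\delta^{3/2}=3$. Since $h\ge c\sqrt\delta$ on $[0,\delta]$, we get $\kappa_T\ge c\delta$.
\end{proof}

\begin{remark}
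The factor $\Gamma$ cannot be dropped from \eqref{eq:kappa}, even under \eqref{eq:WXZ}. In the last example, take instead $\delta=(Tr_T)^{-1}$ and the weight $r_T$. Then $\eps_T\asymp\delta$, $h=0$ beyond $2\delta$, and $h,h^\circ\ge c$ on $[0,\delta]$. Hence $\kappa_T\asymp(Tr_T)^{-1}\log\log(Tr_T)$.
\end{remark}

For a fixed delay density with a power tail, the integral \eqref{eq:kappa} can be evaluated.

\begin{corollary}\label{cor:power}
Let an array satisfy \eqref{eq:H} with a fixed $R$, and let $\phi_T=A_T\pi$, where $\pi$ is a probability density with $\int_s^\infty\pi\asymp(1+s)^{-\alpha}$ for some $\alpha>0$. If $r_T\to0$ and $a_T:=(r_TT^\alpha)^{-1}\to0$, then
\[
 \cW(X^T,Z^{B_T,\eta_T})\asymp r_T+
 \begin{cases}
 a_T,&\alpha<1/2,\\
 a_T\log(1/a_T),&\alpha=1/2,\\
 a_T^{2/(2\alpha+1)}+(Tr_T)^{-1}\int_1^Ts^{-\alpha}\dd s,&\alpha>1/2 .
 \end{cases}
\]
If $r_T\asymp T^{-1/2}$ and $\alpha>1/2$, this is of order $T^{-\min\{1/2,\,(2\alpha-1)/(2\alpha+1)\}}$.
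\end{corollary}

\begin{proof}
The identity $GA=G-rI$ and \eqref{eq:H} give $|A_T|\asymp1$. Thus $h(t)\asymp r_T^{-1}(1+Tt)^{-\alpha}$ and $\eps_T\asymp(Tr_T)^{-1}\int_1^Ts^{-\alpha}\dd s$. Put $t_*=a_T^{2/(2\alpha+1)}\ge1/T$. For $t\ge t_*^{1+1/(4\alpha)}$ we have $h(t)\le Ct_*^{1/4}$, so $\Gamma(t)\le C$. Smaller values of $t$ contribute $O(t_*)$ to $\kappa_T$. Hence $\kappa_T\asymp\eps_T+t_*+a_T\int_{t_*}^1t^{-\alpha-1/2}\dd t$, which gives the three cases.
\end{proof}

The next corollary allows the limit of $G_T$ to be singular, as it is when $A_T$ tends to a critical matrix other than $I$.

\begin{corollary}\label{cor:iff}
Suppose that $r_T\to0$, $\eta_T\to\eta\in(0,\infty)^d$ and $G_T\to G$, where $G$ has positive diagonal. Then $z=G^\top(u-\frac12z^2)$ has a unique solution $z(u)\in\R_+^d$ for each $u\in\R_+^d$, and $\langle\eta,z(u)\rangle$ is the Laplace exponent of a subordinator $Z$. Moreover, $(X^T,\hX^T)\Rightarrow(Z,Z)$ in product $M_1$ on $[0,L]$ if and only if
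\[
 \eps_T=\frac1{Tr_T}\int_0^\infty(s\wedge T)|\phi_T(s)|\dd s\longrightarrow0 .
\]
\end{corollary}

\begin{proof}
The roots of \eqref{eq:root} for $B_T$ are bounded by $G_T^\top u$, and their limit points solve the stated equation. Two nonnegative solutions satisfy $(I+G^\top D)(z-z')=0$ with $D=\frac12\operatorname{diag}(z+z')$. As a limit of inverse $M$-matrices, $G$ has nonnegative principal minors. Hence $\det(I+G^\top D)\ge1$ and $z=z'$. The roots therefore converge, and $z(u)=G^\top u+O(|u|^2)$. By \cite[Corollary~VII.3.6]{JacodShiryaev}, $Z^{B_T,\eta_T}$ converges in $J_1$ to a subordinator $Z$ with the stated exponent, and $\E Z_L=LG\eta$.

Sufficiency now follows from Theorem~\ref{thm:main} and \eqref{eq:twothirds}. Conversely, convergence gives $X_L^T\Rightarrow Z_L$, so $\liminf\E|X_L^T|\ge L|G\eta|$. Lemma~\ref{lem:first} below shows that $L|G_T\eta_T|-\E|X_L^T|\asymp\min\{1,\eps_T\}$. Hence $\eps_T\to0$.
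\end{proof}

\section{Multitype cluster estimates}\label{sec:cluster}

By a change of time unit we assume from now on that $T=1$, so that $\mu=\eta/r$. Put $\nu_{ij}(\dd s)=r^{-1}\phi_{ij}(s)\dd s$ and $\nu=\sum_{i,j}\nu_{ij}$. Then $H_{ij}$ is the continuous tail of $\nu_{ij}$, and $\eps=\int(s\wedge1)\nu(\dd s)$. The vector $p:=G\1$ satisfies $Bp=\1$ and $c\le p_i\le C$.

All paths below are nondecreasing and start at zero. For two such scalar paths, extended as constants after $L$,
\begin{equation}\label{eq:levy}
 \dm(x,y)=\inf\{\delta>0:\ x(t)\le y(t+\delta)+\delta\text{ and }y(t)\le x(t+\delta)+\delta\text{ for all }t\ge0\}.
\end{equation}
The inequality $\ge$ follows from monotonicity. For the converse, parametrize both completed graphs by the sum of their two coordinates. For any $\delta$ as in \eqref{eq:levy}, points with the same parameter are within $\delta$ in each coordinate, and this remains true when time is stopped at $L$.

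\subsection{The matrix \texorpdfstring{$G$}{G}}

Since $B$ may be unbounded, we need estimates that involve only the bounds on $G$.

\begin{lemma}\label{lem:green}
Under \eqref{eq:H}, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item $G_{ik}G_{kj}\le G_{ij}G_{kk}$ for all $i,j,k$.
\item If $i\ne j$, then $G_{ij}\ge c\min\{1,|B_{ij}|\}$. If also $|B_{ij}|\ge2R^3$, then $G_{ji}\ge c$.
\item For every principal submatrix $B_{SS}$ and every $b\ge0$, $(B_{SS}+bI)^{-1}\ge(1+bR)^{-d}B_{SS}^{-1}$.
\item For $b\ge1$, the entries of $(B+bI)^{-1}$ are at most $C/b$, and its diagonal entries are at least $c/b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the step $j\to i$ the weight $A_{ij}$. The paths from $j$ to $i$ have total weight $G_{ij}/r$, and those that visit $i$ only at their end have total weight $G_{ij}/G_{ii}$. Counting only paths through $k$ proves (a). This argument applies to the inverse of any nonsingular $M$-matrix.

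For (b), let $w$ be the weight of the loops at $j$ that avoid $i$. Then $G_{jj}=rw+G_{ji}G_{ij}/G_{ii}$ and $A_{ij}w\le G_{ij}/G_{ii}$. If $B_{ij}\ne0$, it follows that $R^{-2}\le G_{ij}(|B_{ij}|^{-1}+G_{ji})$, which gives both claims.

For (c), add $b$ to one diagonal entry $k$ at a time. If $K$ is the current inverse, then $0\le K\le G_{SS}$. By the Sherman--Morrison formula and (a), the next inverse has entries
\[
 K_{ij}-\frac{bK_{ik}K_{kj}}{1+bK_{kk}}\ge\frac{K_{ij}}{1+bR}.
\]

For (d), let $K=(B+bI)^{-1}$. From $(B+bI)p\ge bp$ we get $Kp\le p/b$. The ratio $K_{jk}/K_{jj}$ is a first-passage weight for the smaller matrix $A/(1+rb)$, so it is at most $G_{jk}/G_{jj}\le R^2$. The identity $G=K+bKG$ then gives $G_{jj}\le(1+Cb)K_{jj}$.
\end{proof}

\subsection{Family transforms and ages}

Let $\PP_j$ be the law of a family with a root of type $j$. The \textit{age} of a member is its birth time minus that of the root. Let $\Xi_i$ be the measure with mass $r^2$ at the age of each member of type $i$, and let $\Xi=\sum_i\Xi_i$. The \textit{collapsed process} $\oX$ is obtained from $X$ by moving every member of a family to the arrival time of its root. It is compound Poisson, $\oX\ge X$, and $\E\oX_t=tG\eta$.

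Put $\hat z_j(u)=r^{-1}\E_j[1-\exp(-\sum_iu_i|\Xi_i|)]$. Conditioning on the children of the root gives $1-r\hat z_j=\exp(-r^2u_j-r(A^\top\hat z)_j)$. As in \cite[Lemma~4.1]{WXZ}, we write this as
\begin{equation}\label{eq:family}
 B^\top\hat z+g(\hat z)=u,\qquad g(x):=\frac{-\log(1-rx)-rx}{r^2},
\end{equation}
where $g$ acts on each coordinate. Note that $g(x)\ge x^2/2+rx^3/3$, and that $g(x)\le x^2$ if $rx\le1/2$. Pairing \eqref{eq:family} with $p$ gives $|\hat z|+\langle p,g(\hat z)\rangle=\langle p,u\rangle$. Consequently,
\begin{equation}\label{eq:sqrt}
 |\hat z(\1)|\ge c,\qquad|\hat z(u)|\le C\sqrt{|u|},\qquad \E_j[|\Xi|\wedge y]\le Cr\sqrt y\quad(y>0),
\end{equation}
where the last bound follows from the second with $u=\1/y$.

The next lemma identifies the mean collapse error without any moment assumption.

\begin{lemma}\label{lem:first}
For every subcritical kernel, $\E_j\int(s\wedge1)\Xi(\dd s)\le Cr\eps\max_{k,l}G_{kl}^2$, where $C$ depends only on $d$. Under \eqref{eq:H}, $\E|\oX_L-X_L|\asymp\min\{1,\eps\}$.
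\end{lemma}

\begin{proof}
Let $Q_{ij}=\int(1-e^{-s})\nu_{ij}(\dd s)$, so that $|Q|\asymp\eps$. For $\theta\in[0,1]$, put $D(\theta)=G-(B+\theta Q)^{-1}$. Summing over generations gives $\E_j\int(1-e^{-s})\Xi_i(\dd s)=rD_{ij}(1)$. The matrix $D(\theta)$ is nondecreasing in $\theta$, and the resolvent identity gives
\[
 \theta GQG-\theta^2GQGQG\le D(\theta)\le\theta GQG .
\]
The upper bound proves the first claim. Under \eqref{eq:H} we have $|D(\theta)|\ge c\theta\eps-C\theta^2\eps^2$. Optimizing in $\theta$ and using $D(1)\le G$, we obtain $|D(1)|\asymp\min\{1,\eps\}$. Finally, Campbell's formula gives $\E|\oX_L-X_L|=\sum_j\mu_j\E_j\int(s\wedge L)\Xi(\dd s)$.
\end{proof}

\section{Collapsed families and the inverse Gaussian clock}\label{sec:collapsed}

This section compares $\oX$ with $Z$. Neither process depends on the delays.

\begin{proposition}\label{prop:collapsed}
Under \eqref{eq:H}, $\cW(\oX,Z^{B,\eta})\le Cr$.
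\end{proposition}

We shall replace Poisson reproduction by IG reproduction one type at a time. Each replacement leaves an Edgeworth series, and a crude bound on its terms would lose a factor $\log(1/r)$. The following lemma supplies the cancellation that removes this factor.

\begin{lemma}\label{lem:series}
Let $(v_k,a_k)_{k\ge1}$ be i.i.d.\ in $\R^d\times\R_+$, with $\E|v_1|\le K$, $\E a_1^2\le K$ and $\E a_1=1-\varrho$ for some $\varrho\in(0,1]$. Put $V_n=\sum_{k\le n}v_k$ and $\xi_n=n^{-1/2}\sum_{k\le n}(a_k-1)$. If $f$ is $1$-Lipschitz with $f(0)=0$ and $\omega$ is an odd Schwartz function, then
\[
 \sum_{n\ge1}n^{-2}\big|\E[f(V_n)\omega(\xi_n)]\big|\le C,
\]
where $C$ depends only on $K$ and $\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal N(a)=\{n\ge1:\varrho\sqrt n+a/\sqrt n>1\}$ and $V_n'=\sum_{k\le n}v_k\1_{\{n\notin\mathcal N(a_k)\}}$. We bound $|\E[f(V_n)\omega(\xi_n)]|$ by
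\[
 n\E\big[|v_1|\1_{\{n\in\mathcal N(a_1)\}}|\omega(\xi_n)|\big]
 +\big|\operatorname{Cov}(f(V_n'),\omega(\xi_n))\big|
 +\big|\E f(V_n')\big|\,\big|\E\omega(\xi_n)\big| .
\]

For the first term, condition on $v_1$ and on $a_1=a$, and put $t_n=\varrho\sqrt n-a/\sqrt n$. The conditional second moment of $\xi_n+t_n$ is at most $C$. Since $|\omega(x)|\le C(1+(x+t)^2)/(1+t^2)$ for all $x,t$, the conditional mean of $|\omega(\xi_n)|$ is at most $C/(1+t_n^2)$. The sequence $t_n$ increases, and $t_{4n}-t_n>1/2$ for $n\in\mathcal N(a)$. Hence the sum of $1/n$ over those $n\in\mathcal N(a)$ for which $t_n$ lies in a given interval of length $1/2$ is at most $3$. It follows that $\sum_{n\in\mathcal N(a)}n^{-1}(1+t_n^2)^{-1}\le C$, so the first term contributes at most $C$.

For the second term, expand both variables in martingale differences along $(v_k,a_k)_{k\le n}$. The $k$th differences are bounded by $|v_k|\1_{\{a_k^2\le n\}}+K$ and by $C(a_k+1)/\sqrt n$. The covariance is therefore at most $C\sqrt n\,(1+\E[|v_1|a_1;\,a_1^2\le n])$ in absolute value. Its contribution is bounded because $a\sum_{n\ge a^2\vee1}n^{-3/2}\le C$.

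For the third term, $|\E f(V_n')|\le Kn\1_{\{n\le\varrho^{-2}\}}$. Let $e_k=a_k-\E a_k$ and $\xi_n^0=\xi_n+\varrho\sqrt n=n^{-1/2}\sum_{k\le n}e_k$. Since $\omega$ is odd, $2\E\omega(\xi_n^0)=\E\omega(\xi_n^0)-\E\omega(-\xi_n^0)$. Change the signs of the $e_k$ one at a time and use
\[
 |\omega(x+y)-\omega(x-y)-2y\omega'(x)|\le C\min\{|y|,|y|^3\}.
\]
This yields
\[
 n^{-1}|\E\omega(\xi_n)|\le C\varrho n^{-1/2}+C\,\E\min\{|e_1|n^{-1/2},|e_1|^3n^{-3/2}\}.
\]
The sum over $n\le\varrho^{-2}$ is at most $C(1+\E e_1^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapsed}]
Let $W_1$ be the Wasserstein distance on $\R^d$. It suffices to show that $W_1(\oX_t,Z_t)\le Crt$ for all $t>0$. Indeed, we can then couple the increments over a grid of mesh $L/m$ independently. By monotonicity and \eqref{eq:levy}, this gives $\cW(\oX,Z)\le L/m+CrL$, and we let $m\to\infty$.

\emph{Step 1: hybrid systems.} For each type $i$, choose $\varphi_i(\lambda)=1-e^{-\lambda}$ (Poisson) or $\varphi_i(\lambda)=\sqrt{1+2\lambda}-1$ (IG). Let $F_i^{n}$, $n\ge0$, be independent subordinators with Laplace exponent $\varphi_i$. Both choices have unit mean and unit variance per unit time. For $y\in\R_+^d$, define
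\begin{equation}\label{eq:chain}
 x_i^{0}=F_i^{0}(y_i),\qquad x_i^{n+1}=F_i^{n+1}\big((Ax^{n})_i\big),\qquad S(y)=\sum_{n\ge0}x^{n}.
\end{equation}
Then $\E S(y)=Gy/r$. Conditioning on successive generations gives $\E e^{-\langle u,S(y)\rangle}=e^{-\langle y,\zeta\rangle}$, where
\begin{equation}\label{eq:zeta}
 \zeta_i=\varphi_i\big(u_i+(A^\top\zeta)_i\big),\qquad i=1,\dots,d.
\end{equation}
The nonnegative solution is unique, because each $\varphi_i$ is $1$-Lipschitz and $\rho(A)<1$. By \eqref{eq:family} and \eqref{eq:root}, $r^2S(t\eta/r)$ has the law of $\oX_t$ if all types are Poisson, and the law of $Z_t$ if all types are IG. It remains to show that changing the choice for one type $j$ moves $S(y)$ by at most $C|y|$ in $W_1$.

\emph{Step 2: reduction to type $j$.} Replace every $F_j^n$ by zero in \eqref{eq:chain}. Let $V^*$ be the resulting total, and put $J^*=y_j+(AV^*)_j$. Let $V(s)$ be the total when this chain is started instead from $x^0=se_j$, and put $J(s)=(AV(s))_j$. Let $\zeta^\lambda$ solve \eqref{eq:zeta} for $i\ne j$, with $\zeta_j^\lambda=\lambda$. The same conditioning gives
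\[
 \E e^{-\langle u,V^*\rangle-\lambda J^*}=e^{-\langle y,\zeta^\lambda\rangle},\qquad
 \E e^{-\langle u,V(s)\rangle-\lambda J(s)}=e^{-s\Phi(u,\lambda)},
\]
where $\Phi(u,\lambda)=u_j+(A^\top\zeta^\lambda)_j$. We may thus realize $(V,J)$ as a subordinator. None of these objects depends on the choice for type $j$.

Taking $\lambda=\zeta_j$ shows that $S(y)$ has the law of $V^*+\cT(J^*)$, where $\cT$ is an independent subordinator with $\cT(a)$ distributed as $S(ae_j)$. Its exponent $\zeta_j(u)$ is the unique nonnegative root of
\begin{equation}\label{eq:scalar}
 \lambda=\varphi_j(\Phi(u,\lambda)).
\end{equation}
Comparing the means of the $j$th coordinates gives $\E J^*=(Gy)_j/G_{jj}\le C|y|$. Hence it suffices to prove that the two versions of $\cT$ satisfy
\begin{equation}\label{eq:Tgoal}
 W_1\big(\cT^{\mathrm P}(a),\cT^{\mathrm{IG}}(a)\big)\le Ca,\qquad a>0.
\end{equation}

We record the moments of $(V,J)$. The linear equations for the means give $\E V_i(1)=G_{ij}/G_{jj}\le C$ and $\E J(1)=1-\varrho$, where $\varrho=r/G_{jj}\in(0,1]$. Applying row $j$ of the identity $G(I-A)=rI$ to $V(1)$ gives
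\[
 J(1)-(1-\varrho)=\sum_{i\ne j}\frac{G_{ji}}{G_{jj}}\sum_{n\ge0}\big(x_i^{n+1}-(Ax^n)_i\big).
\]
The summands are orthogonal, so $\operatorname{Var}J(1)=\sum_{i\ne j}(G_{ji}/G_{jj})^2\,\E V_i(1)\le C$.

\emph{Step 3: the two L\'evy measures.} Consider a Galton--Watson tree in which each vertex carries a copy of $(V(1),J(1))$, has weight $V(1)$, and has a Poisson number of children with mean $J(1)$. One minus the Laplace transform of its total weight solves \eqref{eq:scalar} in the Poisson case. So $\cT^{\mathrm P}$ is compound Poisson with rate one, and its jumps are distributed as this weight. By the cycle lemma \cite{Dwass}, the tree has $n$ vertices and weight in a given set with $1/n$ times the probability that $n$ independent vertices have $n-1$ children in all and total weight in that set. The L\'evy measure of $\cT^{\mathrm P}$ is therefore
\[
 \Pi^{\mathrm P}(f)=\sum_{n\ge1}\frac1n\E\big[f(V(n))\gamma_n(J(n))\big],\qquad \gamma_n(x)=\frac{e^{-x}x^{n-1}}{(n-1)!}.
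\]

In the IG case, let $Y_s=s-W_s-J(s)$, where $W$ is an independent Brownian motion. This L\'evy process has mean $\varrho s>0$ and no positive jumps. Let $\tau_a$ be its first passage time at $a>0$. By \eqref{eq:scalar}, $\exp(\zeta_jY_s-\langle u,V(s)\rangle)$ is a martingale. Optional stopping shows that $V(\tau_a)$ has the law of $\cT^{\mathrm{IG}}(a)$.

Kendall's identity \cite{BB} states that $s\,\PP(\tau_a\in\dd s)\dd a=a\,\PP(Y_s\in\dd a)\dd s$ for any L\'evy process without positive jumps. Apply it under the Esscher transforms with densities $e^{-\langle u,V(s)\rangle+s\Phi(u,0)}$, and let $\fn_s$ be the centered normal density with variance $s$. For almost every $a$ and all bounded measurable $f$, we obtain
\[
 \E f\big(\cT^{\mathrm{IG}}(a)\big)=a\int_0^\infty\frac1s\E\big[f(V(s))\fn_s(J(s)-s+a)\big]\dd s .
\]
For $f=1-e^{-\langle u,\cdot\rangle}$, the integrand is bounded by a multiple of $s^{-3/2}(s\wedge1)$. Dividing by $a$ and letting $a\downarrow0$ shows that $\cT^{\mathrm{IG}}$ is driftless, with L\'evy measure
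\[
 \Pi^{\mathrm{IG}}(f)=\int_0^\infty\frac1s\E\big[f(V(s))\fn_s(J(s)-s)\big]\dd s .
\]

\emph{Step 4: comparison.} Let $f$ be bounded and $1$-Lipschitz with $f(0)=0$, so that $\E|f(V(s))|\le Cs$. Put $\fn=\fn_1$ and $\xi_n=(J(n)-n)/\sqrt n$. The local Edgeworth expansion for sums of exponential variables \cite[Section~XVI.2]{Feller} states that, uniformly in $\xi$,
\[
 \gamma_n(n+\xi\sqrt n)=n^{-1/2}\fn(\xi)-\tfrac13n^{-1}\fn'''(\xi)+O(n^{-3/2}).
\]
In $\Pi^{\mathrm{IG}}(f)$, the range $s<1$ contributes $O(1)$. For $s=n+\tau$ with $n\ge1$ and $\tau\in[0,1)$, replacing $f(V(s))$ by $f(V(n))$ and $s^{-1}\fn_s$ by $n^{-1}\fn_n$ changes the integrand by $O(n^{-3/2})$. The increment $J(s)-J(n)-\tau$ is independent of the past, and has mean $-\varrho\tau$ and bounded second moment. By Taylor's formula, the integrand equals
\[
 \frac1n\E\Big[f(V(n))\big(n^{-1/2}\fn(\xi_n)-\varrho\tau n^{-1}\fn'(\xi_n)\big)\Big]+O(n^{-3/2}).
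\]
Therefore
\[
 \Pi^{\mathrm P}(f)-\Pi^{\mathrm{IG}}(f)=\sum_{n\ge1}n^{-2}\E\Big[f(V(n))\big(\tfrac\varrho2\fn'-\tfrac13\fn'''\big)(\xi_n)\Big]+O(1).
\]
Lemma~\ref{lem:series}, applied to $\fn'$ and $\fn'''$, bounds this by $C$ in absolute value. Now take the two subordinators independent. The derivative of $t\mapsto\E f(\cT^{\mathrm P}(t)+\cT^{\mathrm{IG}}(a-t))$ is an average over $x$ of $(\Pi^{\mathrm P}-\Pi^{\mathrm{IG}})(f(x+\cdot)-f(x))$, so it is bounded by $C$. Kantorovich duality gives \eqref{eq:Tgoal}.
\end{proof}

The chain \eqref{eq:chain} also gives the dependence on the parameters that was used in Corollary~\ref{cor:WXZ}.

\begin{lemma}\label{lem:parameters}
Under \eqref{eq:WXZ}, $\cW(Z^{B_T,\eta_T},Z^{B,\eta})=O(|B_T-B|+|\eta_T-\eta|)$.
\end{lemma}

\begin{proof}
Let $B'=B\wedge B_T$ and $\eta'=\eta\vee\eta_T$, entrywise. For large $T$, $B'$ is a nonsingular $M$-matrix. Represent the three IG laws at time $t$ by \eqref{eq:chain}, using one small value of $r$ and the same subordinators. Since $S(y)$ is nondecreasing in $A$ and $y$, the variable $Z_t^{B',\eta'}$ dominates the other two. Their $W_1$ distances to it are thus at most the differences of the means, which are $O(t|B_T-B|+t|\eta_T-\eta|)$. The grid coupling above completes the proof.
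\end{proof}

\section{The cost of calendar collapse}\label{sec:calendar}

We now bound $\dm(X,\oX)$. In this section $r$ and $\kappa$ are smaller than a suitable constant $c$. Then $\eps>0$, and
\begin{equation}\label{eq:hkappa}
 h(\kappa)\le\sqrt\kappa ,
\end{equation}
since otherwise the integrand in \eqref{eq:kappa} would be at least one on $(0,\kappa)$.

For $\theta>0$ and $t\in\R$, put
\[
 v_j(t)=r^{-1}\E_j\big[1-e^{-\theta\,\Xi((t,\infty))}\big],\qquad w=\sum_jv_j .
\]
These functions are nonincreasing, and $w\le C\sqrt\theta$ by \eqref{eq:sqrt}. For $t\ge0$, the branching property gives $-\log(1-rv_j(t))=r^2\sum_i\int v_i(t-s)\nu_{ij}(\dd s)$. Equivalently,
\begin{equation}\label{eq:renewal}
 (B^\top v(t))_j+g(v_j(t))=\sum_i\int\big[v_i(t-s)-v_i(t)\big]\nu_{ij}(\dd s).
\end{equation}
The next lemma shows that the quadratic term brings $w$ down to a constant within time $O(\kappa)$.

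\begin{lemma}\label{lem:descent}
There is a constant $C_1\ge1$ such that $w(C_1\kappa)\le C_1$ whenever $\theta\le1/\kappa$.
\end{lemma}

\begin{proof}
\emph{Step 1: grouping the types.} Join two distinct types $i,j$ if $|B_{ij}|\vee|B_{ji}|\ge2R^3$, and call the connected components \textit{classes}. By Lemma~\ref{lem:green}(a,b), $G_{ij}\ge c$ when $i$ and $j$ are in the same class. For classes $\alpha,\beta$, let $w_\alpha=\sum_{j\in\alpha}v_j$ and $\nu_{\beta\alpha}=\sum_{i\in\beta,j\in\alpha}\nu_{ij}$, and let $H_{\beta\alpha}$ be the tail of $\nu_{\beta\alpha}$. If $\beta\ne\alpha$, then $|\nu_{\beta\alpha}|\le C$.

Multiply \eqref{eq:renewal} by $p_j$ and sum over $j\in\alpha$. For $i\notin\alpha$, the terms in $v_i(t)$ cancel because $B_{ij}=-|\nu_{ij}|$. For $i\in\alpha$, we have $\sum_{j\in\alpha}B_{ij}p_j\ge(Bp)_i>0$. Thus, for $t\ge0$,
\begin{equation}\label{eq:class}
 w_\alpha(t)^2\le C\int\big[w_\alpha(t-s)-w_\alpha(t)\big]\nu_{\alpha\alpha}(\dd s)+C\sum_{\beta\ne\alpha}\int w_\beta(t-s)\nu_{\beta\alpha}(\dd s).
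\end{equation}

\emph{Step 2: descending through levels.} Choose $U_0=C\kappa^{-1/2}\ge\sup w$, and put $U_{k+1}=U_k^{2/3}$. Let $K\ge8$ be a large constant, and let $n$ be the first index with $U_n<K$. Then $U_{k+1}\le U_k/2$ for $k<n$. For $1\le m\le n$, define
\[
 b_m=\max\{U_{m-1}^{-2},\sqrt\kappa\},\qquad \ell_{\beta\alpha}(m)=\inf\{t\ge0:H_{\beta\alpha}(t)\le b_m\}.
\]
The sequence $b_m$ is nondecreasing, and $\sum_mU_{m-1}b_m\le C$ independently of $K$. By \eqref{eq:hkappa}, $\ell_{\beta\alpha}(m)\le\kappa$. With $\max\emptyset=0$, define $\tau_\alpha(0)=0$ and, for $k<n$,
\begin{equation}\label{eq:tau}
\begin{aligned}
 \sigma_\alpha(k)&=\max\{\tau_\beta(m)+\ell_{\beta\alpha}(m):\ \beta\text{ a class},\ 1\le m\le k,\ \ell_{\beta\alpha}(m)>0\},\\
 \tau_\alpha(k+1)&=\sigma_\alpha(k)+\eps U_k^{-1/6}.
\end{aligned}
\end{equation}
We claim that $w_\alpha(\tau_\alpha(k))\le U_k$ for all $\alpha$ and all $k\le n$.

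Suppose that this holds up to an index $k<n$. Then
\[
 (w_\beta(t)-U_k)^+\le\sum_{m=1}^kU_{m-1}\1_{\{t<\tau_\beta(m)\}},\qquad t\in\R.
\]
For $t\ge\sigma_\alpha(k)$, it follows that $\int(w_\beta(t-s)-U_k)^+\nu_{\beta\alpha}(\dd s)\le\sum_mU_{m-1}b_m\le C$. Writing $\tilde w=w_\alpha\wedge U_k$, we deduce from \eqref{eq:class} that
\[
 w_\alpha(t)^2\le CU_k+C\int\big[\tilde w(t-s)-\tilde w(t)\big]\nu(\dd s),\qquad t\ge\sigma_\alpha(k).
\]
The integral of $\tilde w(t-s)-\tilde w(t)$ over a $t$-interval of length at most one is at most $U_k(s\wedge1)$. Averaging over $[\sigma_\alpha(k),\tau_\alpha(k+1)]$ therefore gives $w_\alpha(\tau_\alpha(k+1))^2\le CU_k^{7/6}$. If $K$ is large, this is at most $U_k^{4/3}=U_{k+1}^2$, which proves the claim.

\emph{Step 3: the total time.} It remains to show that $\tau_\alpha(n)\le C\kappa$. Unfolding \eqref{eq:tau} gives classes $\alpha_0=\alpha,\alpha_1,\dots,\alpha_Q$ and indices $n>m_1>\dots>m_Q\ge1$ such that
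\[
 \tau_\alpha(n)\le C\eps+\sum_{q=1}^Q\ell_q,\qquad \ell_q:=\ell_{\alpha_q\alpha_{q-1}}(m_q)>0 .
\]
Call step $q$ a \textit{return} if $\alpha_q\in\{\alpha_0,\dots,\alpha_{q-1}\}$. The other steps contribute at most $d\kappa$.

If $q$ is a return, then at most $d$ of the earlier steps lead from $\alpha_q$ to $\alpha_{q-1}$. Each earlier step $q'$ satisfies $|\nu_{\alpha_{q'}\alpha_{q'-1}}|>b_{m_{q'}}\ge b_{m_q}$. Lemma~\ref{lem:green}(a,b) then gives $G_{ji}\ge cb_{m_q}^d$ for $i\in\alpha_q$ and $j\in\alpha_{q-1}$. Hence, for $t<\ell_q$,
\[
 h(t)>\sqrt\kappa>\sqrt t,\qquad h^\circ(t)\ge cb_{m_q}^{d+1}\ge cU_{m_q-1}^{-2d-2}.
\]
The second bound implies $\log(e+1/h^\circ(t))\le C(2/3)^{m_q}\log(1/t)$, so $m_q\le C\Gamma(t)$. The $m_q$ are distinct. For a given $t\in(0,1)$, the number of returns with $\ell_q>t$ is therefore at most $C\Gamma(t)\1_{\{h(t)>\sqrt t\}}$. Integrating in $t$ shows that the returns contribute at most $C\kappa$.
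\end{proof}

Once $w$ is bounded, the linear term in \eqref{eq:renewal} gives an integrable tail for the collapse error.

\begin{proposition}\label{prop:calendar}
Under \eqref{eq:H}, if $r$ and $\kappa$ are small enough, then $\E[\dm(X,\oX)]\le C\kappa$.
\end{proposition}

\begin{proof}
Let $Y(\delta)$ be the sum of $\Xi((\delta,\infty))$ over the families that arrive in $[0,L]$, and let $D=\inf\{\delta>0:Y(\delta)\le\delta\}$. If $t+\delta\le L$, each coordinate of $\oX_t-X_{t+\delta}$ is at most $Y(\delta)$. So \eqref{eq:levy} gives $\dm(X,\oX)\le D+|\oX_L-X_L|$. By Lemma~\ref{lem:first}, both $|\oX_L-X_L|$ and $Y(1)$ have mean at most $C\eps$. Since $\{D>\delta\}\subset\{Y(\delta)>\delta\}$,
\[
 \E[\dm(X,\oX)]\le C\eps+\int_0^1\PP(Y(\delta)>\delta)\dd\delta .
\]
Fix $\delta\in[2C_1\kappa,1]$ and take $\theta=1/\delta$. The Laplace functional of the immigration process gives $\PP(Y(\delta)>\delta)\le2\E[1-e^{-\theta Y(\delta)}]\le Cw(\delta)$.

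Pairing \eqref{eq:renewal} with $p$ gives $w(t)\le C\int[w(t-s)-w(t)]\nu(\dd s)$. Let $\ell=\delta/8$ and $a\ge0$. Average over $t\in[a+\ell,a+2\ell]$ and split the integral at $s=\ell$ to get
\[
 w(a+2\ell)\le C\frac\eps\delta\,w(a)+C\frac{h(\delta/8)}{\sqrt\delta}.
\]
We use this with $a=\delta/2$ and then with $a=3\delta/4$. Since $w(\delta/2)\le C_1$ by Lemma~\ref{lem:descent},
\[
 \PP(Y(\delta)>\delta)\le C\frac{\eps^2}{\delta^2}+C\min\left\{1,\frac{h(\delta/8)}{\sqrt\delta}\right\}.
\]
The integral of the right-hand side over $[2C_1\kappa,1]$ is at most $C\kappa$.
\end{proof}

\section{Lower bounds and proof of the main theorem}\label{sec:lower}

The lower bound must hold for every coupling, so we test $X$ and $Z=Z^{B,\eta}$ against Lipschitz functionals. We assume \eqref{eq:H} and write $\cW=\cW(X,Z)$.

\subsection{Two tests}

The terminal value already detects the terms $r$ and $\eps$.

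\begin{lemma}\label{lem:terminal}
We have $\cW\ge c\min\{1,r+\eps\}$.
\end{lemma}

\begin{proof}
The map $x\mapsto|x(L)|$ is Lipschitz and $\E Z_L=\E\oX_L$. Hence $\E|\oX_L-X_L|\le C\cW$, and Lemma~\ref{lem:first} gives $\cW\ge c\min\{1,\eps\}$. It also follows that $|\E e^{-|\oX_L|}-\E e^{-|Z_L|}|\le C\cW$. The vectors $z=z(\1)$ and $\hat z=\hat z(\1)$ are bounded, so $|\langle\eta,z-\hat z\rangle|\le C\cW$.

Let $D=\frac12\operatorname{diag}(z+\hat z)$. Equations \eqref{eq:root} and \eqref{eq:family} give $(B^\top+D)(z-\hat z)\ge r\hat z^3/3$. Since $B^\top+D$ is a nonsingular $M$-matrix, $z\ge\hat z$. Pairing with $p$ and using \eqref{eq:sqrt} gives $\langle\1+Dp,z-\hat z\rangle\ge cr$. Thus $\langle\eta,z-\hat z\rangle\ge cr$, and $\cW\ge cr$.
\end{proof}

To detect the rest of $\kappa$, we measure the activity that follows a given time. Identify a scalar path $x$ with its Stieltjes measure. For $M\ge1$, define
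\[
 \psi_s(x)=\sup_{0\le t\le u}\min\Big\{t,\ \big(1\wedge x((s+t,s+u])\big)-Mu\Big\}.
\]
Then $0\le\psi_s\le1/M$, and $\psi_s(x)$ is a nondecreasing function of the restriction of $x$ to $(s,s+1/M]$. Also,
\begin{equation}\label{eq:subadd}
 \psi_s(x+y)\le\psi_s(x)+y((s,\infty)).
\end{equation}
For a kernel $\phi$ with family laws $\PP_j$, put
\[
 \cI(\phi)=\frac1r\sum_j\E_j\int_{[0,L/16]}\psi_s(\Xi)\,\Xi(\dd s).
\]
A subordinator has the same future after a jump as after a fixed time. The next lemma uses this fact to bound $\cI$ by $\cW$, for a slightly thinned kernel.

\begin{lemma}\label{lem:test}
Let $q_i=\E_ie^{-|\Xi|}$ and $\tilde\phi_{ij}=q_i\phi_{ij}$. There is a choice of $M$, depending only on $d,R,L$, for which $\cI(\tilde\phi)\le C(\cW+\eps)$.
\end{lemma}

\begin{proof}
Let $M\ge\max\{1,4/L\}$ and $\chi(s)=(1-4s/L)^+$, and define
\[
 \Psi(x)=\int\chi(s)\big[\psi_s(x)-\psi_{s+L/2}(x)\big]x(\dd s),\qquad F(x)=e^{-x(L)}\Psi(x).
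\]
These functionals depend only on the path on $[0,L]$.

\emph{Step 1: $F$ is Lipschitz.} Suppose that $\dm(x,y)<\delta$ and $|s-s'|\le\delta$. Replacing $(t,u)$ by $(t-2\delta,u+2\delta)$ when $t\ge2\delta$, and using \eqref{eq:levy}, gives $\psi_{s'}(y)\ge\psi_s(x)-2(M+1)\delta$. So the integrand of $\Psi$ is bounded and jointly Lipschitz in $s$ and $x$. By \eqref{eq:levy}, we also have $\int_0^L|x-y|\le\delta(L+x(L)+y(L))$. Integration by parts then gives $|\Psi(x)-\Psi(y)|\le C(1+x(L)+y(L))\delta$. Since $|\Psi(x)|\le x(L)$ and $|x(L)-y(L)|\le\delta$, the functional $F$ is bounded and Lipschitz. Summing coordinates is Lipschitz by \eqref{eq:levy}, so
\[
 \E F(|X|)-\E F(|Z|)\le C\cW .
\]

\emph{Step 2: tilting.} Under the probability proportional to $e^{-|Z_L|}\PP$, the process $|Z|$ is a driftless subordinator on $[0,L]$. An atom at $s$ affects neither $\psi_s$ nor $\psi_{s+L/2}$, and these two variables have the same law for $s\le L/4$. The Mecke formula \cite[Theorem~4.1]{LP} therefore gives $\E F(|Z|)=0$.

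In $F(|X|)$, replacing $e^{-|X_L|}$ by $e^{-|\oX_L|}$ costs at most $|\oX_L-X_L|$. Let $\tilde\PP$ be the probability proportional to $e^{-|\oX_L|}\PP$. Its normalizing constant is at least $c$, by Jensen's inequality. Hence
\begin{equation}\label{eq:Psiup}
 \tilde\E\,\Psi(|X|)\le C(\cW+\eps).
\end{equation}
Under $\tilde\PP$, the type-$j$ families that arrive in $[0,L]$ form a Poisson process with intensity $\mu_j\dd a\otimes e^{-|\Xi|}\PP_j$. Tilting the Poisson process of children in the same way shows that $e^{-|\Xi|}\PP_j=q_j\tilde\PP_j$, where $\tilde\PP_j$ is the family law for $\tilde\phi$. Again by Jensen's inequality, $q_j\ge c$.

\emph{Step 3: the background.} Let $X'$ be the total mass process built from these tilted families, with immigration continued on $\R_+$. Its mean measure is at most $C\dd t$. The families that arrive after any fixed time form a shifted copy of $X'$. By Lemma~\ref{lem:first}, those that arrive before $L/2$ put mean mass at most $C\eps$ after $L/2$. So \eqref{eq:subadd} gives
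\begin{equation}\label{eq:stationary}
 \E\psi_{s+L/2}(X')\le\E\psi_s(X')+C\eps .
\end{equation}
If $\psi_s(X')>0$, then $X'((s,s+u])>Mu$ for some $u\in(0,1]$. The probability of the latter event is nondecreasing in $s$. By the weak-type Hardy--Littlewood inequality, its integral over $[s,s+1]$ is at most $CM^{-1}\E X'([s,s+2])\le C/M$, with $C$ independent of $M$. We fix $M$ so that $\PP(\psi_s(X')=0)\ge1/2$ for all $s$.

\emph{Step 4: adding one family.} Let $\Xi^a$ be a fixed family shifted to arrive at time $a$, and let $s\ge a$. By monotonicity, $\E\psi_s(X'+\Xi^a)\ge\E\psi_s(X')+\frac12\psi_s(\Xi^a)$. Together with \eqref{eq:subadd} and \eqref{eq:stationary}, this gives
\[
 \E\big[\psi_s(X'+\Xi^a)-\psi_{s+L/2}(X'+\Xi^a)\big]\ge\tfrac12\psi_s(\Xi^a)-C\eps-\Xi((L/2,\infty)).
\]
By the Mecke formula, $\tilde\E\,\Psi(|X|)$ is the integral of the left-hand side against $\chi(s)\Xi^a(\dd s)$ and then against $\sum_j\mu_j\dd a\otimes e^{-|\Xi|}\PP_j$. The negative terms contribute at least $-C\eps$, by Lemma~\ref{lem:first} and the bounds $\E_j|\Xi|\le Cr$ and $|\Xi|e^{-|\Xi|}\le1$. In the positive term, keep only $a\le L/16$ and $s-a\le L/16$, where $\chi\ge1/2$. We obtain $\tilde\E\,\Psi(|X|)\ge c\,\cI(\tilde\phi)-C\eps$, and \eqref{eq:Psiup} completes the proof.
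\end{proof}

\subsection{Delayed subfamilies}

To bound $\cI$ from below, we construct large subfamilies that are born late. The next lemma provides the building blocks.

\begin{lemma}\label{lem:blocks}
There are constants $y_0,\gamma\in(0,1)$ such that the following statements hold if $r$ is small enough, $\eps\le1$ and $r\le y\le y_0$.
\begin{enumerate}[label=(\alph*)]
\item $\PP_j\big(\Xi_j([0,\eps])>y\big)\ge cr/\sqrt y$ for all $j$.
\item $\max\{1,\hat z_i(e_j/y)\}\ge cG_{ji}y^{-\gamma}$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b=c_1/\sqrt y$. We choose $c_1\in(0,1)$ small and then $y_0$ small, so that $b$ is large and $rb\le1$. Keep each birth with probability $1/(1+rb)$, and let $\Xi'$ be the family that remains. Its matrix $G'=(1+rb)(B+bI)^{-1}$ has entries at most $C/b$ and diagonal entries at least $c/b$, by Lemma~\ref{lem:green}(d). For $\xi=\Xi_j'([0,\eps])$, Lemma~\ref{lem:first} and \eqref{eq:sqrt} give
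\[
 \E_j(\xi-y)^+\ge\E_j|\Xi_j'|-\E_j\Xi'((\eps,\infty))-\E_j[|\Xi|\wedge y]\ge\frac rb\Big(c-\frac Cb-Cc_1\Big)\ge\frac{cr}{2b}.
\]
Let $m_k$ and $s_k$ be the first and second moments of $|\Xi'|$ under $\PP_k$. The compound Poisson variance formula gives $s=m^2+A^\top s/(1+rb)$. Since $m_k\le Cr/b$, we get $s=r^{-1}G'^\top m^2\le Crb^{-3}\1$. By the Cauchy--Schwarz inequality, $\PP_j(\xi>y)\ge(\E_j(\xi-y)^+)^2/s_j\ge crb$.

(b) We may assume that $G_{ji}>0$. Write $z=\hat z(e_j/y)$. By (a), $z_j\ge c/\sqrt y$. By \eqref{eq:sqrt}, $rz_k\le C\sqrt r\le1/2$, so $g(z_k)\le z_k^2$ for all $k$. Suppose that $\max\{1,z_i\}\le U<z_j$, and put $S=\{k:z_k\le U\}$ and $U'=\min_{k\notin S}z_k$. The equations \eqref{eq:family} with indices in $S$ give
\[
 z_S^\top(B_{SS}+UI)\ge U'\,\1^\top(-B_{S^cS}).
\]
Let $P=(-B_{S^cS})B_{SS}^{-1}\ge0$. From $GB=I$ we get $G_{S^cS}=G_{S^cS^c}P$, so $G_{ji}\le R(\1^\top P)_i$. Lemma~\ref{lem:green}(c) now yields $U\ge z_i\ge cU'U^{-d}G_{ji}$. Since $G_{ji}\le R$, this implies
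\[
 U'/G_{ji}\le C\,(U/G_{ji})^{d+1}.
\]
Start from $U=\max\{1,z_i\}$ and replace $U$ by $U'$ repeatedly. After at most $d$ steps we have $U\ge z_j$. This proves (b) with $\gamma=\frac12(d+1)^{-d}$.
\end{proof}

A single delayed birth accounts for \eqref{eq:kappa} without the factor $\Gamma$, and a cascade of delayed births accounts for $\Gamma$.

\begin{lemma}\label{lem:cascade}
Fix $M\ge1$, and allow the constants to depend on $M$. If $r$ and $\kappa$ are small enough, then $\kappa\le C(\cI(\phi)+\eps+r)$.
\end{lemma}

\begin{proof}
We may assume that $\kappa\ge r$. Write $\cI=\cI(\phi)$, fix types $i,j$, and put $\beta=1/(2R^3)$ and $s_0=\inf\{t\ge0:H_{ij}(t)\le\beta\}\le\eps/\beta$. A \textit{link} is a birth of a type-$i$ child to a type-$j$ parent with delay greater than $s_0$. The \textit{core} of an individual consists of that individual and its descendants reached without using a link.

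A core is a family for a smaller kernel. By the resolvent identity, its matrix satisfies $G_{kl}'\ge G_{kl}-\beta G_{ki}G_{jl}$. Hence \eqref{eq:H} holds for cores with $2R$ in place of $R$, and $G_{ji}'\ge G_{ji}/2$. We apply Lemma~\ref{lem:blocks} to cores. Given a core, the links that leave it and their own cores arise from independent Poisson reproduction.

Under $\PP_j$, let $\cE$ be the event that the core of the root has type-$j$ mass greater than $y_0$ at ages in $[0,\eps]$. Then $\PP_j(\cE)\ge cr$. With $\psi_*=\min_{0\le s\le\eps}\psi_s(\Xi)$, we therefore have
\begin{equation}\label{eq:Ipsi}
 \cI\ge c\,\E_j[\psi_*\mid\cE].
\end{equation}

\emph{Step 1: one link.} Let $t_*=\inf\{t\ge0:H_{ij}(t)\le\sqrt t\}$, which is at most $\kappa$ by \eqref{eq:hkappa}. Put $a=\max\{t_*,\eps/\beta,r\}$ and $s_1=y_0/(2M+1)$. Consider links with delay $s\in(a,s_1]$ whose parent is one of the individuals counted in $\cE$. Call such a link \textit{successful} if the core of the child has mass greater than $(2M+1)s$ within time $\eps$ of the child's birth. That mass lies at ages in $[s,s+2\eps]$, and $s\ge2\eps$. Taking $t=s/3$ and $u=2s$ in the definition of $\psi$ gives $\psi_*\ge s/3$.

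Given $\cE$, Lemma~\ref{lem:blocks}(a) shows that the delays of the successful links dominate a Poisson process on $(a,s_1]$ with intensity $cs^{-1/2}\nu_{ij}(\dd s)$. We may take $c\le1$, and then its total intensity is at most $H_{ij}(a)/\sqrt a\le1$. Restricting to the event that it has exactly one point, we deduce from \eqref{eq:Ipsi} that $\int_a^{s_1}\sqrt s\,\nu_{ij}(\dd s)\le C\cI$. Hence
\[
 \Theta:=\int_a^\infty\sqrt{s\wedge1}\,\nu_{ij}(\dd s)\le C(\cI+\eps).
\]
By Fubini's theorem, $\int_a^1H_{ij}(t)t^{-1/2}\dd t\le2\Theta$. Moreover, either $a\le C(\eps+r)$, or $a=t_*=\sqrt a\,H_{ij}(a)\le\Theta$. Summing over $i$ and $j$, we obtain
\begin{equation}\label{eq:onelink}
 \int_0^1\min\{1,h(t)/\sqrt t\}\dd t\le C(\cI+\eps+r).
\end{equation}

\emph{Step 2: a cascade of links.} Put $f=G_{ji}H_{ij}$. Either $H_{ij}(0)\le2R^3$, or $G_{ji}\ge c$ by \eqref{eq:H} and Lemma~\ref{lem:green}(b). In both cases,
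\begin{equation}\label{eq:cap}
 G_{ji}\min\{\beta,H_{ij}(t)\}\ge c\min\{1,f(t)\}.
\end{equation}
Let $x_0\le y_0$ be a small constant, $q=3/\gamma$, and $x_k=x_{k-1}^q$. Let $n$ be the last index with $x_n\ge\kappa^{1/3}$; in particular $x_n\ge r$. Define
\[
 t_k=\inf\{t\ge0:f(t)\le x_{k-1}\},\qquad S_{ij}=\sum_{k=1}^nt_k .
\]
We claim that
\begin{equation}\label{eq:S}
 \min\{S_{ij},\kappa\}\le C(\cI+\eps).
\end{equation}
We may assume that $S_{ij}>\eps$. The $t_k$ are nondecreasing; let $k_0$ be the first index with $t_{k_0}>0$. Let layer $k_0-1$ be the core of the root. For $k_0\le k\le n$, let layer $k$ be the union of the cores reached from layer $k-1$ by links with delay greater than $t_k$. Write $\xi_k$ for the type-$j$ mass of layer $k$. On $\cE$ we have $\xi_{k_0-1}>x_{k_0-1}$.

Condition on the earlier layers, and suppose that $\xi_{k-1}>x_{k-1}$. With $\hat z'$ denoting the family transform of cores, the conditional mean of $e^{-\xi_k/x_k}$ is at most
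\[
 \exp\big(-x_{k-1}\min\{\beta,H_{ij}(t_k)\}\,\hat z_i'(e_j/x_k)\big).
\]
Since $f(t_k)=x_{k-1}$, inequality \eqref{eq:cap} gives $G_{ji}\ge cx_{k-1}$. Also $x_k^{-\gamma}=x_{k-1}^{-3}$. If $x_0$ is small, the lower bound in Lemma~\ref{lem:blocks}(b) thus exceeds one, and $\hat z_i'(e_j/x_k)\ge cG_{ji}x_{k-1}^{-3}$. By \eqref{eq:cap} and Markov's inequality, the conditional probability that $\xi_k\le x_k$ is at most $\exp(1-c/x_{k-1})$. We choose $x_0$ so that the sum of these bounds over $k\ge1$ is at most $1/2$.

Every member of layer $n$ has age greater than $S_{ij}$. So, given $\cE$, we have $\Xi((S_{ij},\infty))\ge\kappa^{1/3}$ with probability at least $1/2$. For $u=\kappa^{1/3}/(4M)$, Lemma~\ref{lem:first} gives
\[
 \PP_j\big(\Xi((u,\infty))>\tfrac12\kappa^{1/3}\bigm|\cE\big)\le C\eps\kappa^{-2/3}\le\tfrac14 .
\]
With conditional probability at least $1/4$, therefore, $\Xi((S_{ij},u])\ge\frac12\kappa^{1/3}$. On this event $\psi_*\ge\min\{S_{ij}-\eps,\frac14\kappa^{1/3}\}$, and \eqref{eq:S} follows from \eqref{eq:Ipsi}.

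\emph{Step 3: recovering $\Gamma$.} Let $n_{ij}(t)$ be the number of $k\in\{1,\dots,n\}$ with $G_{ji}H_{ij}(t)>x_{k-1}$. Then $S_{ij}=\int_0^\infty n_{ij}(t)\dd t$. Fix $t\in[\kappa^2,1]$ and put $m=\max_{i,j}n_{ij}(t)$. Since $x_{n+1}<\kappa^{1/3}$, we have $\log(1/t)\le Cq^n$. If $m<n$, then $h^\circ(t)\le d^2x_{n-m-1}$, so $\log(e+1/h^\circ(t))\ge cq^{n-m}$. The last bound is trivial if $m=n$. Thus $\Gamma(t)\le C(1+m)$, and
\[
 \kappa\le\eps+\int_0^{\kappa^2}\Gamma(t)\dd t+C\int_0^1\min\{1,h(t)/\sqrt t\}\dd t+C\sum_{i,j}S_{ij}.
\]
The first integral is at most $\kappa/2$ when $\kappa$ is small. If every $S_{ij}\le\kappa$, the lemma follows from \eqref{eq:onelink} and \eqref{eq:S}. Otherwise it follows from \eqref{eq:S} alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The middle inequality is immediate. All the processes have terminal means at most $C$, so the largest distance in the theorem is at most $C$. Let $c_*$ be a small constant. If $r+\kappa\ge c_*$, then $r+\eps\ge c$ by \eqref{eq:twothirds}, and Lemma~\ref{lem:terminal} completes the proof. Assume now that $r+\kappa<c_*$.

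Doob's inequality gives $\E\sup_{t\le L}|X_t-\hX_t|^2\le Cr^2\E|X_L|\le Cr^2$. By Propositions~\ref{prop:collapsed} and~\ref{prop:calendar},
\[
 \cW\big((X,\hX),(Z,Z)\big)\le Cr+\E[\dm(X,\oX)]+\cW(\oX,Z)\le C(r+\kappa).
\]

For the lower bound, the numbers $q_i=1-r\hat z_i(\1)$ in Lemma~\ref{lem:test} are at least $1/(1+Cr)$. By Lemma~\ref{lem:green}(c), the quantities attached to $\tilde\phi$ satisfy $cG\le\tilde G\le G$ and $cH\le\tilde H\le H$. So $\tilde\phi$ satisfies \eqref{eq:H} with a larger constant, $\tilde\eps\le\eps$, and $\tilde\kappa\asymp\kappa$. Applying Lemma~\ref{lem:cascade} to $\tilde\phi$, and then Lemmas~\ref{lem:test} and~\ref{lem:terminal}, we obtain
\[
 r+\kappa\le C\big(\cI(\tilde\phi)+\eps+r\big)\le C(\cW+\eps+r)\le C\cW .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The error in the multitype IG approximation has two sources. Discrete reproduction costs $r$, uniformly over all branching matrices that satisfy \eqref{eq:H}. The timing of births within families costs $\kappa$. No coupling improves on the sum of these costs by more than a constant factor. With bounded mean delays, $\kappa$ can be much larger than the typical duration $(Tr)^{-1}$ of a large family, because a few late births found subfamilies that remain visible in the $M_1$ metric.

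Theorem~\ref{thm:main} compares the Hawkes process with the subordinator that has the same $(B,\eta)$. For the fixed limit of an array satisfying \eqref{eq:WXZ}, it determines the order of the distance up to an additional error $O(|B_T-B|+|\eta_T-\eta|)$. We have not identified the leading constants. We have also not treated types with $G_{ii}\to0$, such as subcritical types that are fed by a critical class and give no feedback to it. Whether the same rate holds for them remains open.

\end{document}
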